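\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rhp}{Riemann--Hilbert Problem}
\newtheorem*{remark}{Remark}

\newcommand{\dbar}{{\overline{\partial}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Long--time asymptotics for the NLS equation]{Long--time asymptotics
for the NLS equation via the free Schr\"odinger group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that solutions of the defocusing nonlinear
Schr\"odinger (NLS) equation with data in $H^{1,1}$ obey the
Zakharov--Manakov formula with a uniform error $\OO(t^{-3/4})$. The
Riemann--Hilbert problem stays on the real line, where a single commutator
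estimate reduces it to a scalar problem.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem for the defocusing nonlinear Schr\"odinger (NLS)
equation
\begin{equation}\label{nls}
iq_t+q_{xx}-2|q|^2q=0,\qquad q(x,0)=q_0(x).
\end{equation}
A solution with decaying data spreads like a linear wave, except for a
logarithmic drift of its phase. With $z_0=-x/(4t)$, one writes
\begin{equation}\label{form}
q(x,t)=t^{-1/2}\alpha(z_0)e^{ix^2/(4t)-i\nu(z_0)\log(8t)}+\mathcal E(x,t),
\end{equation}
where $\nu$ and $\alpha$ are built from the reflection coefficient $r$ of
$q_0$:
\[
\nu(z)=-\frac1{2\pi}\log(1-|r(z)|^2),\qquad |\alpha(z)|^2=\frac{\nu(z)}2,
\]
and, when $r(z)\neq0$,
\[
\arg\alpha(z)=\frac1\pi\int_{-\infty}^z\log(z-s)\,d\log(1-|r(s)|^2)
+\frac\pi4+\arg\Gamma(i\nu(z))-\arg r(z).
\]

The leading term is due to Zakharov and Manakov \cite{ZM}, and Its \cite{Its}
related it to an isomonodromy problem solved by parabolic cylinder functions.
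For smooth, rapidly decaying data, Deift, Its and Zhou \cite{DIZ} proved that
$\mathcal E=\OO(t^{-1}\log t)$ by the steepest descent method of \cite{DZ93}.
Deift and Zhou \cite{DZ03} later treated all data in
\[
H^{1,1}=\{f\in L^2(\RR):\ xf,\ f'\in L^2(\RR)\},
\]
and obtained $\mathcal E=\OO(t^{-1/2-\kappa})$ for every $\kappa<1/4$.
Real-variable forms of the method were developed by Varzugin \cite{Var} and
Do \cite{Do}.

Dieng and McLaughlin \cite{DM} reached the endpoint $\kappa=1/4$ with the
$\dbar$ method of McLaughlin and Miller \cite{MM}. Their argument, as revised
in \cite{DMM}, is the simplest one that we know. It factors the jump matrix
in two ways, extends the factors non-analytically to four sectors, divides by
the parabolic cylinder solution of a model matrix problem, and solves the
remaining $\dbar$ problem by estimating double integrals. We prove their
theorem without these steps.

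\begin{thm}\label{main}
Let $q$ be the solution of \eqref{nls} with $q_0\in H^{1,1}$. There is a
constant $C$, depending only on $\rho=\sup|r|<1$, such that the error in
\eqref{form} satisfies
\[
\sup_{x\in\RR}|\mathcal E(x,t)|\le C\|r'\|_{L^2}\,t^{-3/4}
\qquad\text{for all }t>C\|r'\|_{L^2}^4 .
\]
\end{thm}

The proof is simpler in three respects.
\begin{enumerate}
\item The Riemann--Hilbert problem is never deformed or extended off the real
line. The only contour that is moved belongs to a scalar Fresnel integral.
\item There is no model matrix problem, and no asymptotic or connection
formula for parabolic cylinder functions is used. The factor $\Gamma(i\nu)$
comes directly from Euler's integral.
\item The operator estimates rest on Hardy's inequality and on the fact that
an orthogonal projection has norm at most one.
\end{enumerate}

From inverse scattering theory we take the same input as \cite{DM,DMM}, and
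we use their normalization. If $q_0\in H^{1,1}$, then $r\in H^{1,1}$ and
$\sup|r|<1$ \cite{Zhou}. Let $\HH_\pm\subset L^2(\RR)$ be the Hardy spaces of
the upper and lower half-planes.

\begin{rhp}\label{rhp}
Find a $2\times2$ matrix $M(z)$, analytic off $\RR$, such that the entries of
$M-I$ lie in $\HH_\pm$ for $\pm\operatorname{Im}z>0$, and whose boundary
values on $\RR$ satisfy
\[
M_+=M_-\begin{pmatrix}1-|r|^2&-\bar r\,e^{-2it\theta}\\
r\,e^{2it\theta}&1\end{pmatrix},\qquad \theta=2z^2-4z_0z .
\]
\end{rhp}

This problem has exactly one solution, and the unique weak solution of
\eqref{nls} in $H^{1,1}$ is
\begin{equation}\label{recon}
q(x,t)=2i\lim_{z\to i\infty}zM_{12}(z);
\end{equation}
see \cite[\S\S1--3]{DZ03}. These facts carry no asymptotic information.

The idea of the proof is as follows. After rescaling, the first row of $M$
solves two equations containing two projections. One projection commutes with
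the free Schr\"odinger propagator $U$, and the other is conjugate under $U$ to
the cutoff to a half-line. If $U$ also commuted with the reflection
coefficient, the equations would collapse to a scalar Riemann--Hilbert problem
(RHP). On the functions that matter, it does commute up to $\OO(t^{-1/4})$,
and this determines $M$ in $L^2$. To recover $q$ we differentiate the
equations. Then $q$ appears as the coefficient of an approximate differential
equation, and one test function reads it off.

Several ingredients are borrowed. The scalar function $\delta$ and the $L^2$
bound \eqref{contr} are standard \cite{DZ03}, and the splitting of $\delta$
into a power and a regular factor follows \cite{DMM}. Differentiation in the
spectral variable is the idea of Its \cite{Its}, used here when the jump is
only approximately constant. The factorization \eqref{U} and the comparison
of $U$ with the identity are familiar from the small-data theory of Hayashi
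and Naumkin \cite{HN}, and the last step resembles the testing by wave packets
of Ifrim and Tataru \cite{IT}. Budylin and Buslaev \cite{BB00,BB14} gave
earlier operator-theoretic treatments of NLS asymptotics, based on the
Gel'fand--Levitan--Marchenko equation and on stationary phase and Krein's
theory; we have not compared our argument with theirs in detail. What we
believe to be new is the reduction to the scalar problem in
Proposition~\ref{approx} and its combination with Proposition~\ref{ode}.

\section{Proof of the result}

Fix $x\in\RR$ and $t>0$, and work in the variable $\xi=\sqrt{8t}\,(z-z_0)$.
Then $re^{2it\theta}=RE$, where
\[
R(\xi)=r\Bigl(z_0+\frac{\xi}{\sqrt{8t}}\Bigr)e^{-ix^2/(4t)},
\qquad E(\xi)=e^{i\xi^2/2}.
\]
We have $R\in H^{1,1}\subset L^1$ and $|R|\le\rho$. The small parameter is
\[
\ep=\|R'\|_2=(8t)^{-1/4}\|r'\|_2 .
\]
We write $\nu=\nu(z_0)$ and $\omega=e^{i\pi/4}$. All constants $C$, including
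those implicit in $\OO$, depend only on $\rho$; in particular $0\le\nu\le C$.
The notation $u\approx v$ means $\|u-v\|_2\le C\ep$.

Let $\chi$ be the indicator function of $(-\infty,0)$, and let
$\FF g(\xi)=(2\pi)^{-1/2}\int e^{-i\xi\eta}g(\eta)\,d\eta$. Identifying
functions with multiplication operators, the orthogonal projections onto
$\HH_\pm$ are
\[
P_+=\FF\chi\FF^{-1},\qquad P_-=\FF^{-1}\chi\FF .
\]
The Cauchy integral of $g\in L^2$ has boundary values $\pm P_\pm g$.
Logarithms and powers are principal, and $H^{\pm1}$ denote Sobolev spaces.

\subsection{A model scalar RHP}

Put $\ell=\log(1-|R|^2)$ and
\[
\delta(\xi)=\exp\Bigl(\frac1{2\pi i}\int_{-\infty}^0
\frac{\ell(s)}{s-\xi}\,ds\Bigr),\qquad \xi\notin\RR .
\]
For real $\xi$, let $w(\xi)=(\xi-i0)^{i\nu}$. This equals $\xi^{i\nu}$ for
$\xi>0$ and $e^{\pi\nu}|\xi|^{i\nu}$ for $\xi<0$.

\begin{prop}\label{scalar}
The boundary value $\delta_-$ from below satisfies
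\begin{equation}\label{deq}
\delta_-=1+P_-(\chi|R|^2\delta_-).
\end{equation}
Moreover $\delta_-=fw$, where $|f|\le C$, $\|f'\|_2\le C\ep$, and
\begin{equation}\label{f0}
f(0)=\exp\Bigl(\frac{i}{2\pi}\int_{-\infty}^0\log(-s)\,d\ell(s)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The real part of $\log\delta$ is $\pm\frac12$ times the Poisson integral of
the bounded function $\chi\ell$. Hence $|\delta|\le C$ and
$|\delta-1|\le C|\log\delta|$. As $\chi\ell\in L^2$, this gives
$\delta_\pm-1\in\HH_\pm$. By the Plemelj formula,
$\delta_+-1=\delta_--1-\chi|R|^2\delta_-$, and applying $P_-$ yields
\eqref{deq}.

Since $|\ell'|\le C|R||R'|$, we have $\|\ell'\|_2\le C\ep$ and
$(1+|s|)\ell'\in L^1$. In particular $s\ell(s)$ is bounded. Integrating by
parts and using $\ell(0)=-2\pi\nu$, we find for $\operatorname{Im}\xi<0$ that
\[
\log\delta(\xi)=i\nu\log\xi+\gamma(\xi),\qquad
\gamma(\xi)=\frac i{2\pi}\int_{-\infty}^0\log(\xi-s)\,\ell'(s)\,ds .
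\]
The logarithm is locally square integrable, so $\gamma$ is continuous up to
$\RR$. Its derivative is the Cauchy integral of $\chi\ell'$, so
$\gamma'=-P_-(\chi\ell')$ on $\RR$. Take $f=e^\gamma$. Then
$|f|=|\delta_-/w|\le C$ and $\|f'\|_2\le C\|\ell'\|_2\le C\ep$.
\end{proof}

\subsection{The free Schr\"odinger group}

Let $U=e^{i\partial_\xi^2/2}$, acting on tempered distributions. It is the
Fourier multiplier with the even symbol $\bar E$, and it is also convolution
with $E/(\omega\sqrt{2\pi})$. Thus
\begin{equation}\label{U}
U=\FF\bar E\FF^{-1}=\omega^{-1}E\FF E .
\end{equation}
It is unitary on $L^2$ and on $H^{-1}$, it commutes with $P_\pm$ and
$\partial_\xi$, and $U1=1$. The two expressions in \eqref{U} give
\begin{equation}\label{ids}
\Pi:=EP_+\bar E=U\chi U^{-1},\qquad
U^{-1}EU^{-1}=(\omega\bar E\FF^{-1}\bar E)\,E\,(\FF E\FF^{-1})
=\omega\FF^{-1}.
\end{equation}
Note that $\Pi$ is an orthogonal projection.

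\begin{prop}\label{comm}
Let $k=w$ or $k=\chi w$. Then $|Uk|\le C$, and for every $g$ with
$g'\in L^2$,
\[
\|U(gk)-g\,Uk\|_2\le C\|g'\|_2 .
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{fresnel}
|Uk(\xi)-k(\xi)|\le\frac{C}{1+|\xi|},\qquad \xi\ne0 .
\end{equation}
By linearity and reflection, it is enough to prove this for
$p=(1-\chi)|\xi|^{i\nu}$ in place of $k$. We have
\[
Up(\xi)=\frac1{\omega\sqrt{2\pi}}\int_0^\infty
E(\eta-\xi)\,\eta^{i\nu}\,d\eta ,
\]
since the improper integral converges locally uniformly in $\xi$, by an
integration by parts. If $\xi<0$, move the path to the ray $\eta=\omega s$,
$s>0$. If $\xi>0$, move it to the ray $\eta=-\omega s$, $s>0$, followed by the
whole line $\eta=\xi+\omega s$, $s\in\RR$. Neither move crosses the cut of
$\eta^{i\nu}$, and $|\eta^{i\nu}|\le e^{\pi\nu}$ throughout.

In both cases $|E(\eta-\xi)|=e^{-s^2/2-s|\xi|/\sqrt2}$ on the ray, which
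therefore contributes at most $C/(1+|\xi|)$. The line contributes
\[
\frac1{\sqrt{2\pi}}\int_\RR e^{-s^2/2}(\xi+\omega s)^{i\nu}\,ds .
\]
On this line $|\eta|\ge\xi/\sqrt2$, so
$|(\xi+\omega s)^{i\nu}-\xi^{i\nu}|\le C\min(1,|s|/\xi)$. This proves
\eqref{fresnel}, and with it the bound on $Uk$.

Adding a constant to $g$ does not change $U(gk)-g\,Uk$, so assume $g(0)=0$.
Hardy's inequality then gives $\|g/\xi\|_2\le2\|g'\|_2$. Write
\[
U(gk)-g\,Uk=(U-1)(gk)-g\,(Uk-k).
\]
By \eqref{fresnel}, the last term has norm at most $C\|g/\xi\|_2$. The
function $gk$ is continuous at $0$, and $|(gk)'|\le C(|g'|+|g/\xi|)$
elsewhere. Finally $\|(U-1)(gk)\|_2\le\|(gk)'\|_2$ by Plancherel's theorem,
because $|e^{-is^2/2}-1|\le\min(2,s^2/2)\le|s|$.
\end{proof}

\subsection{The RHP for NLS}

\subsubsection{Step 1: two integral equations}

Regard $a=(M_-)_{11}$ and $m=(M_+)_{12}$ as functions of $\xi$. The first row
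of the jump relation says that
\[
(M_+)_{11}=a+REm,\qquad (M_-)_{12}=m+\bar R\bar Ea .
\]
Projecting onto the Hardy spaces, we obtain
\begin{equation}\label{am}
a-1=-P_-(REm),\qquad m=-P_+(\bar R\bar Ea).
\end{equation}
In terms of $b=-Em$ these equations read
\begin{equation}\label{sys}
a=1+P_-(Rb),\qquad b=\Pi(\bar Ra).
\end{equation}
The entry $M_{12}$ is the Cauchy integral of its jump
$-\bar R\bar Ea\in L^1\cap L^2$, so \eqref{recon} becomes
\begin{equation}\label{Q}
q(x,t)=\frac{Q}{\sqrt{2t}},\qquad
Q=\frac1{2\pi}\int_\RR\bar R\bar Ea\,d\xi .
\end{equation}
Since $P_-$ and $\Pi$ are orthogonal projections and $|R|\le\rho$, all
$u,v\in L^2$ satisfy
\begin{equation}\label{contr}
(1-\rho)\bigl(\|u\|_2+\|v\|_2\bigr)\le
\|u-P_-(Rv)\|_2+\|v-\Pi(\bar Ru)\|_2 .
\end{equation}

\subsubsection{Step 2: regularity}

We need the qualitative fact that $a-1$ and $m$ belong to $H^1$. Note that
$RE\in H^1$, because $R\in H^{1,1}$. Give $H^1$ the norm
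$\|u\|_2+\lambda^2\|u'\|_2$, which dominates $\lambda\|u\|_\infty$. Then
$P_\pm$ have norm one, and multiplication by $RE$ or by its conjugate has norm
at most $\rho+\lambda\|(RE)'\|_2$. This is less than one for small
$\lambda>0$. Hence the Neumann series that solves \eqref{am} for $(a-1,m)$ in
$L^2$ also converges in $H^1$. In particular $a$ and $b$ are bounded and
locally absolutely continuous.

\subsection{Analysis of the integral equations}

We apply \eqref{contr} twice: first to an approximate solution of
\eqref{sys}, and then to the derivative of \eqref{sys}. Put
\[
h=\chi\bar R\delta_-=\bar Rf\cdot\chi w\in L^2 .
\]

\begin{prop}\label{approx}
We have $a\approx U\delta_-\approx f\,Uw$ and
$b\approx Uh\approx\bar Rf\,U(\chi w)$.
\end{prop}

\begin{proof}
Each of $f$, $\bar Rf$ and $|R|^2f$ has a derivative of $L^2$ norm at most
$C\ep$. Proposition~\ref{comm} therefore gives $U\delta_-\approx f\,Uw$ and
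$Uh\approx\bar Rf\,U(\chi w)$, and also
\[
\bar R\,U\delta_-\approx\bar Rf\,Uw\approx U(\bar R\delta_-),\qquad
R\,Uh\approx|R|^2f\,U(\chi w)\approx U(Rh).
\]
Apply $\Pi=U\chi U^{-1}$ to the first chain and $P_-$ to the second. Using
\eqref{deq}, we get
\[
\Pi(\bar R\,U\delta_-)\approx Uh,\qquad
1+P_-(R\,Uh)\approx U\bigl(1+P_-(Rh)\bigr)=U\delta_- .
\]
Thus $(U\delta_-,Uh)$ solves \eqref{sys} up to $C\ep$ in $L^2$. Now use
\eqref{contr} with the $L^2$ functions $u=a-U\delta_-$ and $v=b-Uh$.
\end{proof}

\begin{prop}\label{ode}
There is $\ep_0>0$, depending only on $\rho$, such that for $\ep\le\ep_0$,
\[
\|a'+QE\bar b\|_2+\|b'+QE\bar a\|_2\le C\ep(1+|Q|).
\]
\end{prop}

\begin{proof}
Let $g\in H^1\cap L^1$. The function $\chi U^{-1}g$ jumps at the origin by
\[
-(U^{-1}g)(0)=-\frac{\omega}{\sqrt{2\pi}}\int_\RR\bar Eg\,d\xi ,
\]
and $U$ maps the Dirac mass to $E/(\omega\sqrt{2\pi})$. Hence
\[
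(\Pi g)'=\Pi(g')-\frac{E}{2\pi}\int_\RR\bar Eg\,d\xi .
\]
By Step~2, $Rb=-REm\in H^1$ and $\bar Ra\in H^1\cap L^1$. So we may
differentiate \eqref{sys}, and by \eqref{Q} the result is
\[
a'=P_-(Rb')+P_-(R'b),\qquad b'=\Pi(\bar Ra')+\Pi(\bar R'a)-QE .
\]
Next, conjugate \eqref{sys} and multiply by $E$. Since
$\overline{P_\pm g}=P_\mp\bar g$, this gives
\[
E\bar b=P_-(R\,E\bar a),\qquad E\bar a=\Pi(\bar R\,E\bar b)+E .
\]
Add $Q$ times the second pair of equations to the first. The terms $QE$
cancel, and $u=a'+QE\bar b$ and $v=b'+QE\bar a$ satisfy
\[
u=P_-(Rv)+P_-(R'b),\qquad v=\Pi(\bar Ru)+\Pi(\bar R'a).
\]
Here $u\in L^2$ by Step~2, and then $v\in L^2$ by the second equation. So
\eqref{contr} gives
\begin{equation}\label{N}
N:=\|u\|_2+\|v\|_2\le C\ep\bigl(\|a\|_\infty+\|b\|_\infty\bigr).
\end{equation}

Assume $\ep\le1$. By Propositions~\ref{comm} and~\ref{approx}, $a$ and $b$ are
within $C\ep$ in $L^2$ of functions bounded by $C$. Hence
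$\int_J(|a|+|b|)\le C$ for every interval $J$ of length one. Also
$|a'|+|b'|\le|Q|(|a|+|b|)+|u|+|v|$. The inequality
$\sup_J|g|\le\int_J(|g|+|g'|)$ now shows that
\[
\|a\|_\infty+\|b\|_\infty\le C(1+|Q|+N).
\]
Insert this into \eqref{N}. Since $N$ is finite, the term $C\ep N$ can be
absorbed when $\ep$ is small.
\end{proof}

\subsection{Asymptotics for NLS}

Let $\ep\le\ep_0$. By Proposition~\ref{approx}, $U^{-1}b\approx h$ and
$\bar a\approx U^{-1}\overline{\delta_-}$. The second relation and
\eqref{ids} give $U^{-1}(E\bar a)\approx\omega\FF^{-1}\overline{\delta_-}$.
Applying $U^{-1}$ to $b'+QE\bar a$ and using Proposition~\ref{ode}, we
conclude that
\[
\bigl\|h'+\omega Q\,\FF^{-1}\overline{\delta_-}\bigr\|_{H^{-1}}
\le C\ep(1+|Q|).
\]
Pair this with $e^{-|\xi|}\in H^1$, whose inverse Fourier transform is
$\sqrt{2\pi}/(\pi(1+\xi^2))$. The result is
\begin{equation}\label{test}
\int_{-\infty}^0\bar Rfw\,e^{\xi}\,d\xi
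=\sqrt{2\pi}\,\omega Q\int_\RR\frac{\bar f\bar w}{\pi(1+\xi^2)}\,d\xi
+\OO\bigl(\ep(1+|Q|)\bigr).
\end{equation}
Since $|g(\xi)-g(0)|\le|\xi|^{1/2}\|g'\|_2$, replacing $\bar Rf$ and $\bar f$
by their values at $0$ changes each integral by $\OO(\ep)$. What remains are
Euler's integral and the Poisson integral of a bounded analytic function:
\[
\int_{-\infty}^0w\,e^\xi\,d\xi=e^{\pi\nu}\Gamma(1+i\nu),\qquad
\int_\RR\frac{w\,d\xi}{\pi(1+\xi^2)}=(-i)^{i\nu}=e^{\pi\nu/2}.
\]
As $|f(0)|=1$, equation \eqref{test} says that $|Q-Q_0|\le C\ep(1+|Q|)$, where
\[
Q_0=\frac{e^{\pi\nu/2}\,\Gamma(1+i\nu)}{\omega\sqrt{2\pi}}\;
\overline{R(0)}\,f(0)^2 .
\]
We have $|Q_0|\le C$. After decreasing $\ep_0$ if necessary, it follows that
$|Q|\le C$, and hence that
\begin{equation}\label{final}
|Q-Q_0|\le C\ep .
\end{equation}

It remains to identify $Q_0$. The identities
$|R(0)|^2=2e^{-\pi\nu}\sinh\pi\nu$ and
$|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$ give $|Q_0|^2=\nu$. If $\nu=0$, both
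$Q_0$ and $\alpha(z_0)$ vanish. Otherwise,
\[
\arg\Gamma(1+i\nu)=\frac\pi2+\arg\Gamma(i\nu),\qquad
\arg\overline{R(0)}=\frac{x^2}{4t}-\arg r(z_0).
\]
Returning to the original variable in \eqref{f0}, and using
$\int_{-\infty}^0d\ell=-2\pi\nu$, we also find
\[
\arg f(0)^2=\frac1\pi\int_{-\infty}^{z_0}\log(z_0-s)\,d\log(1-|r(s)|^2)
-\nu\log(8t).
\]
Therefore $Q_0=\sqrt2\,\alpha(z_0)e^{ix^2/(4t)-i\nu\log(8t)}$ in all cases.
By \eqref{Q} and \eqref{final},
\[
|\mathcal E(x,t)|=\frac{|Q-Q_0|}{\sqrt{2t}}\le C\|r'\|_2\,t^{-3/4}
\]
whenever $(8t)^{-1/4}\|r'\|_2\le\ep_0$. Neither $C$ nor $\ep_0$ depends on
$x$, so Theorem~\ref{main} is proved. \qed

\begin{remark}
The parabolic cylinder functions of the usual proofs are present here
implicitly. Since $\xi w'=i\nu w$ and $U\xi U^{-1}=\xi+i\partial_\xi$, the
function $y=Uw$ solves $iy''+\xi y'=i\nu y$, which is a form of Weber's
equation. The proof needs only the rough bound \eqref{fresnel} for this
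function, because the constant $Q_0$ is computed after $U$ has been removed,
when only the power $w$ is left.
\end{remark}

\end{document}
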